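# Quantum correlations across the threshold of transverse pattern formation in second-harmonic generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the photon statistics of doubly resonant second-harmonic generation below, at and above the onset of a one-dimensional transverse pattern. The calculation starts from the nonlinear multimode master equation. It discards no term and does not require a positive diffusion matrix. For large saturation photon number, we obtain explicit formulas with error bounds that are uniform through a supercritical threshold. The photon number at the critical wave number follows a truncated Gaussian law. Its correlations with the homogeneous fields, so far known from simulations, are given by one scaling function. The twin-beam noise of both harmonics, inside and outside the cavity, is fixed by one 3×3 matrix. For the parameters previously simulated, the four critical beams are shown to be inseparable across every bipartition, threshold included. A weighted difference between the two harmonics is sub-Poissonian at the critical wave number, where the unweighted difference has a large excess noise.

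## I. Introduction

An optical cavity that forms a transverse pattern emits photons into tilted beams, and conservation of transverse momentum correlates these beams below the shot-noise level [1]. Such correlations are usually calculated by linearizing around a classical solution. This fails at the instability, where the linearized photon number diverges and the state ceases to be Gaussian.

The critical region is best understood for the optical parametric oscillator (OPO). Drummond, Dechoum and co-workers treated it by formal expansions of phase-space equations, for few-mode [2,3] and planar [4] devices. Entanglement through threshold [5] and critical counting statistics [6] have been calculated in few-mode models. Multimode twin beams have been simulated in the Q representation [7]. Rigorous comparisons of Lindblad and Fokker–Planck evolutions also exist [8], but they do not address photon-number moments at a bifurcation.

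In second-harmonic generation (SHG), the unstable mode involves both fields [9]. Lodahl and Saffman studied spatial noise in the singly resonant device [10], and Bache, Scotto, Zambrini, San Miguel and Saffman treated the doubly resonant one [11]. The latter work found twin beams below threshold by linearization. Its results at and above threshold come from Langevin simulations, which neglect trajectories for which the diffusion is not positive. They show anticorrelations between the homogeneous and critical modes that have no linear counterpart. The output noise was left open. We know of no later analytical theory of this critical region.

Here we give such a theory, for every supercritical stationary threshold of the model with finitely many transverse modes. The main results are Eqs. (30), (31), (33), (36) and (39). Their derivation uses the fact that the Q function is a probability density whatever the sign of its diffusion matrix. Pointwise inequalities on test functions therefore give bounds on the exact quantum state. The probabilistic tools are established ones: Stein's method [12] and perturbed test functions [13]. Amplitude equations for classical noisy systems were justified in Ref. [14], and the truncated Gaussian is familiar from laser theory [15].

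Section II introduces the model and Sec. III the bifurcation. Section IV defines the state and the correlations. The nonlinear estimates are proved in Sec. V. They are applied to the intra-cavity fields in Sec. VI and to the output in Sec. VII. Section VIII concludes.

## II. Nonlinear quantum model

We use the model and units of Ref. [11], on a periodic interval of length $L$. We keep the wave numbers $k\in(2\pi/L)\mathbb Z$ up to an arbitrary fixed cutoff, at least twice the critical wave number. The index $j=1$ denotes the fundamental (FH) and $j=2$ the second harmonic (SH). The loss rates are $\gamma_1=1$ and $\gamma_2=\gamma>0$. The detunings are $d_1(k)=\Delta_1-k^2$ and $d_2(k)=\Delta_2-k^2/2$. The small parameter is the inverse saturation photon number,
$$h=1/(n_{th}L).$$
With $\hat N_j(k)=\hat a_j^\dagger(k)\hat a_j(k)$, the Hamiltonian and master equation are
$$\hat H=-\sum_{j,k}d_j(k)\hat N_j(k)+\Big[\frac{iEe^{i\phi}}{\sqrt h}\hat a_1^\dagger(0)+\frac{i\sqrt h}{2}\sum_{k,k'}\hat a_1^\dagger(k)\hat a_1^\dagger(k')\hat a_2(k+k')+{\rm H.c.}\Big],\tag{1}$$
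$$\partial_t\hat\rho=-i[\hat H,\hat\rho]+\sum_{j,k}\gamma_j\big(2\hat a_j\hat\rho\hat a_j^\dagger-\hat N_j\hat\rho-\hat\rho\hat N_j\big).\tag{2}$$

The cubic term causes no existence problem, because it commutes with $\hat N=\sum_k(\hat N_1+2\hat N_2)$. If $\hat H$ is compressed to $\hat N\le M$, each moment of $\hat N$ is bounded on finite time intervals, uniformly in $M$. Two such compressions differ only through pump terms at the boundary. Duhamel's formula then gives convergence in trace norm as $M\to\infty$. For coherent initial states, the limit solves Eq. (2) and has all moments finite.

Let $A_j(k)$ be the Q-representation amplitude of $\sqrt h\,\hat a_j(k)$. Brackets around c-numbers denote Q averages. Any twice differentiable test function $f$, polynomially bounded together with its derivatives, obeys the exact equation [11]
$$\partial_t\langle f\rangle_t=\langle\mathcal Lf\rangle_t,\qquad \mathcal L=\mathbf f\cdot\nabla+h\,\mathbf d:\nabla\nabla,\tag{3}$$
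where
$$\mathbf d:\nabla\nabla=\sum_{j,k}2\gamma_j\frac{\partial^2}{\partial A_j(k)\partial A_j^*(k)}-\frac12\sum_{k,k'}\Big[A_2(k+k')\frac{\partial^2}{\partial A_1(k)\partial A_1(k')}+{\rm c.c.}\Big].\tag{4}$$
The drift $\mathbf f$ is the classical one. With $\zeta_j(k)=\gamma_j-id_j(k)$ and $A_j(x)=\sum_kA_j(k)e^{ikx}$, it is the projection on the retained modes of
$$\dot A_1=-\zeta_1A_1+A_1^*A_2+Ee^{i\phi},\qquad \dot A_2=-\zeta_2A_2-A_1^2/2 .\tag{5}$$
We make no assumption on the sign of $\mathbf d$.

The function $R=\sum_k(|A_1|^2+2|A_2|^2)$ satisfies $\mathcal LR^p\le-cR^p+C_p$. Hence all moments of $A$ are bounded uniformly in $t$ and $h\le1$. Throughout, $c$ and $C$ denote positive constants that are independent of $h$, of time, and of $E$ near threshold.

## III. Bifurcation and critical amplitude

### A. Threshold

We choose $\phi$ so that the homogeneous solution has $\mathcal A_1=g>0$. Then $\mathcal A_2=-g^2/2\zeta_2(0)$ and $E=g|\zeta_1(0)-\mathcal A_2|$. At each wave number, the cosine and sine components of $\beta=A-\mathcal A$ separately obey the linearized equations
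$$\dot\beta_1=-\zeta_1\beta_1+\mathcal A_2\beta_1^*+g\beta_2,\qquad\dot\beta_2=-\zeta_2\beta_2-g\beta_1 .\tag{6}$$

We assume that $E_t$ is a supercritical stationary threshold, in the following sense.

1. At $E=E_t$, Eq. (6) has an algebraically simple zero eigenvalue for $|k|=k_c>0$. All other eigenvalues of the retained modes have negative real parts.
2. The eigenvalue $\lambda(E)$ that continues this zero has $\lambda'(E_t)>0$.
3. The coefficient $b$ in Eq. (10) below is positive.

Define $F(k)=\zeta_1+g^2/\zeta_2$ and $F_c=F(k_c)$. The threshold condition is $|F_c|=|\mathcal A_2|$. The critical mode is $\beta_j=v_j(z_0e^{ik_cx}+{\rm c.c.})$, with
$$v_1^2=\mathcal A_2/F_c,\qquad v_2=-gv_1/\zeta_2(k_c).$$
We write $r_j=|v_j|$, so that $r_1=1$, and put $r=r_2$. The spectral projection on this mode is
$$z_0=\tfrac12\sum_j\big[l_j\beta_j(k_c)+l_j^*\beta_j^*(-k_c)\big],\qquad l_1=\frac{F_c^*v_1^*}{\mathcal N},\quad l_2=\frac{gl_1}{\zeta_2(k_c)},\tag{7}$$
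where $\mathcal N={\rm Re}\{F_c^*[1-g^2/\zeta_2^2(k_c)]\}$. Since ${\rm Re}F_c=1+\gamma r^2$, Eq. (4) evaluated at $\mathcal A$ gives $\mathbf d(\nabla z_0,\nabla z_0)=0$ and
$$D\equiv2\mathbf d(\nabla z_0,\nabla z_0^*)=\sum_j\gamma_j|l_j|^2-\tfrac12{\rm Re}(l_1^2\mathcal A_2)=\frac{|\mathcal A_2|^2(1+\gamma r^2)}{2\mathcal N^2}.\tag{8}$$
Thus $D>0$ even when $\mathbf d$ is indefinite.

The quadratic terms of Eq. (5) drive the second-order field $2|z_0|^2u_j(0)+u_j(2k_c)(z_0^2e^{2ik_cx}+{\rm c.c.})$. Solving the stationary form of Eq. (6) with the sources $(v_1^*v_2,-v_1^2/2)$ gives
$$u_1(k)=\frac{F^*f_k+\mathcal A_2f_k^*}{|F|^2-|\mathcal A_2|^2},\qquad u_2(k)=-\frac{v_1^2/2+gu_1}{\zeta_2},\qquad f_k=v_1^*v_2-\frac{gv_1^2}{2\zeta_2(k)}.\tag{9}$$
Projection of the third-order terms yields $\dot z_0=\lambda z_0-b|z_0|^2z_0+\dots$, with
$$b=-{\rm Re}\big[l_1(v_1^*\bar u_2+v_2\bar u_1^*)-l_2v_1\bar u_1\big],\qquad\bar u=2u(0)+u(2k_c).\tag{10}$$
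The pattern changes the homogeneous intensities by $\kappa_j|z_0|^2$, where
$$\kappa_j=4\,{\rm Re}[\mathcal A_j^*u_j(0)].\tag{11}$$
All these coefficients are evaluated at $E_t$.

### B. Adapted coordinates

For $E$ near $E_t$, split $\beta$ into its critical component $z_0$ and its damped component $w_0$. Let $\mathbf M_s$ be the stable linear drift of $w_0$. The equivariant center manifold theorem [16] provides a locally invariant graph $w_0=\varphi(z_0)=O(|z_0|^2)$. It has any prescribed finite smoothness in $(z_0,E)$, and it respects translations and reflections.

Put $w=w_0-\varphi(z_0)$. The equation for $z_0$ contains a bilinear term $\mathbf b(z_0,w)$, which we remove by setting $z=z_0-\mathbf b(z_0,\mathbf M_s^{-1}w)$. With $I=|z|^2$, Eq. (5) becomes
$$\dot z=zG(I)+O(|z|^2|w|+|w|^2),\qquad\dot w=\mathbf M_sw+O(|z||w|+|w|^2),\tag{12}$$
where $G$ is real by reflection symmetry. After rescaling $z$ by a factor $1+O(\lambda)$, the stripe solutions for $\lambda>0$ lie exactly at $I=\lambda/b$. For either sign of $\lambda$ we then have
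$$G(I)=(\lambda-bI)[1+O(|\lambda|+I)].\tag{13}$$

The fields are
$$\beta=\beta^{\rm cm}(z)+w+O[(|\lambda|+|z|)|w|].\tag{14}$$
By symmetry, the components of the manifold $\beta^{\rm cm}$ at $k_c$ and $-k_c$ are $z\tilde v_j(I)$ and $z^*\tilde v_j(I)$. Here $\tilde v_j=v_j+O(|\lambda|+I)$ has a bounded derivative. The component at $k=0$ depends only on $I$, with derivative $2u_j(0)+O(|\lambda|+I)$.

### C. Reference parameters

For illustration we take the values of Ref. [11]: $\Delta_1=2$, $\Delta_2=-2$, $\gamma=0.5$, $n_{th}=10^8$ and $L=103.057$. On this grid $k_c=60\pi/L=1.8290$. (The value 1.833 quoted there fits the other length used in that work.) All numbers below come from direct substitution in the formulas.

The threshold condition gives $g^2=4.8556$ and $E_t=7.4818$, in agreement with Ref. [11]. Furthermore,
$$\mathcal A_2=-0.2856+1.1425i,\qquad F_c=1.1767+0.0474i,\qquad r^2=0.3534,\qquad\mathcal N=1.5819,$$
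$$u(0)=(-0.0948-0.1227i,\ -0.0666-0.1719i),$$
$$u(2k_c)=(0.0557+0.0230i,\ -0.0621-0.0012i).$$
It follows that
$$\lambda\simeq0.930\,(E/E_t-1),\quad b=0.2026,\quad D=0.3261,\quad\kappa_1=-0.835,\quad\kappa_2=-0.710 .\tag{15}$$
Conditions 2 and 3 therefore hold.

To check condition 1, write the characteristic polynomial of Eq. (6) as $\Lambda^4+3\Lambda^3+\alpha_2\Lambda^2+\alpha_1\Lambda+\alpha_0$. With $K=k^2$,
$$\alpha_2=19.574-2K+1.25K^2,\qquad\alpha_1=26.680+1.5K^2,$$
$$\alpha_0=(K-k_c^2)(K-K')(K^2/4+2.673K+7.38),$$
where $|K'-k_c^2|<10^{-3}$. So $\alpha_0>0$ at all other grid points. The remaining Routh–Hurwitz determinant is
$$\alpha_1(3\alpha_2-\alpha_1)-9\alpha_0=K^2(1.125K^2-18K+177.4)+15.3K+111.2,$$
which is positive for $K\ge0$. This establishes condition 1.

## IV. Time averages, correlations and critical scales

The cavity starts in the coherent state centered on the classical solution. This is the homogeneous solution for $\lambda\le0$, and the stripe, with uniformly distributed position, for $\lambda>0$. As in Ref. [11], expectation values are time averages. We take them with an exponential weight,
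$$\bar\rho=\frac1T\int_0^\infty e^{-t/T}\hat\rho(t)\,dt .\tag{16}$$
Brackets without a subscript refer to $\bar\rho$. Equation (3) gives the exact identity
$$\langle\mathcal Lf\rangle=\big(\langle f\rangle-\langle f\rangle_0\big)/T .\tag{17}$$

The critical relaxation rate is of order
$$\nu=|\lambda|+\sqrt h .$$
**All results below hold uniformly for sufficiently small $h$ and $|\lambda|$, with no relation between the two, and for**
$$\nu^{-3/2}\le T\le e^{c/h}.\tag{18}$$

We study the correlation coefficient $C^n_{ij}(k,k')$ of $\hat N_i(k)$ and $\hat N_j(k')$, and variances normalized to shot noise. For modes $\alpha$ and $\alpha'$, anti-normal ordering gives
$$\langle\hat N_\alpha\rangle=\frac{\langle|A_\alpha|^2\rangle}h-1,\qquad{\rm Cov}(\hat N_\alpha,\hat N_{\alpha'})=\frac{{\rm Cov}(|A_\alpha|^2,|A_{\alpha'}|^2)}{h^2}-\delta_{\alpha\alpha'}\frac{\langle|A_\alpha|^2\rangle}h .\tag{19}$$

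We will show that the distribution of $I$ approaches the density proportional to
$$\exp\big[(2\lambda I-bI^2)/hD\big],\qquad I\ge0 .\tag{20}$$
Introduce
$$\sigma=\sqrt{\frac{hD}{2b}},\qquad\theta=\frac{\lambda}{b\sigma},\qquad\mu(\theta)=\frac{e^{-\theta^2/2}}{\int_{-\infty}^\theta e^{-x^2/2}dx}.$$
The mean $m$ and variance $s^2$ of the density (20) are
$$m=\sigma(\theta+\mu),\qquad s^2=\sigma^2\Phi(\theta),\qquad\Phi=1-\mu(\theta+\mu).\tag{21}$$
The function $\Phi$ behaves as $\theta^{-2}$ for $\theta\to-\infty$, equals $1-2/\pi$ at threshold, and tends to 1 for $\theta\to\infty$.

For $\lambda\ge0$ we have $m\asymp\nu$ and $s\asymp\sqrt h$. For $\lambda\le0$ we have $m\asymp s\asymp h/\nu$. In both cases, up to constant factors,
$$s\lesssim m\lesssim\nu,\qquad s\lesssim\sqrt h,\qquad h\lesssim\nu m,\qquad hm/s^2\asymp\nu .\tag{22}$$
The scaled variables are $y=(I-m)/s$, $\tilde z=z/\sqrt m$ and $\tilde w=w/\sqrt h$.

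We write $X=O_*(a)$ if $\langle|X|^p\rangle$ and $\langle|X|^p\rangle_0$ are at most $C_pa^p$ for every $p$. Such bounds can be multiplied, by Hölder's inequality. In the initial state, $y$, $\tilde z$ and $\tilde w$ have bounded moments, because a coherent Q function is a Gaussian of width $\sqrt h$.

## V. Nonlinear calculations near threshold

### A. Confinement of the Q function

Let $\mathbf P>0$ solve $\mathbf M_s^T\mathbf P+\mathbf P\mathbf M_s=-1$. Put $W_s=w^T\mathbf Pw$ and $W=I+W_s$. By Eq. (12) and the inequality $|z|^3|w|\le|z|(I^2+|w|^2)/2$, there is a fixed small $W_0$ such that, for $W\le4W_0$,
$$\mathbf f\cdot\nabla W\le2\lambda I-c(I^2+|w|^2),\qquad\mathbf f\cdot\nabla W_s\le-cW_s .\tag{23}$$
For small $|\lambda|$ and $h$, it follows that $\mathcal LW\le-c_0<0$ on the shell $W_0\le W\le3W_0$.

Define a step function $\Theta(W)$, rising from 0 to 1 across this shell, by
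$$\Theta'(W)=C_h\,\chi(W)\,e^{-\epsilon(W-2W_0)^2/h}.$$
Here $\chi\ge0$ is smooth, supported in the shell and equal to 1 on its middle half. The normalization is $C_h=O(h^{-1/2})$. We extend $\Theta$ by 1 over the rest of phase space. Then
$$\mathcal L\Theta\le-c_0\Theta'+Ch|\Theta''|\le-(c_0-2C\epsilon W_0)\Theta'+Ce^{-c/h}.$$
Only the absolute value of $\mathbf d$ has entered. For small $\epsilon$ the first term on the right is nonpositive. Since $Q\ge0$, Eq. (3) gives
$$\langle\Theta\rangle_t\le C(1+t)e^{-c/h}.\tag{24}$$

With a smaller constant $c$ in Eq. (18), the Q function of $\bar\rho$ thus has exponentially small weight outside $W\le3W_0$. From now on, functions of $(z,w)$ carry a smooth cutoff between $3W_0$ and $4W_0$. All our test functions and their derivatives are bounded by powers of $1/h$, so the cutoff produces exponentially small errors. The same holds for polynomial observables, by the Cauchy–Schwarz inequality and the global moment bounds. We omit these errors.

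### B. Size of the fluctuations

For $f\ge0$, Eq. (17) implies $-\langle\mathcal Lf\rangle\le\langle f\rangle_0/T$. We use this three times.

First, Eq. (23) gives $\mathcal LW_s^p\le-cW_s^p+ChW_s^{p-1}$. Induction on $p$ yields $w=O_*(\sqrt h)$.

Second, take $f=W^p$ and use $|\nabla W|^2\le CW$. This gives
$$\langle(|\lambda|+W)W^p\rangle\le C\big(h\langle W^{p-1}\rangle+h^p\big)\qquad(\lambda\le0),$$
$$\langle W^{p+1}\rangle\le C\big(\lambda\langle W^p\rangle+h\langle W^{p-1}\rangle+\nu^{p+1}\big)\qquad(\lambda>0).$$
The first inequality implies both $W=O_*(\sqrt h)$ and $W=O_*(h/|\lambda|)$. The second implies $W=O_*(\nu)$. In all cases $I=O_*(m)$. For $\lambda\le\sqrt h$ we have $m\asymp s$, so this also proves $y=O_*(1)$.

Third, let $\lambda>\sqrt h$. By Eqs. (8) and (12), the generator acts on functions of $I$ as
$$\mathcal Lf=[2IG+h(D+\delta_1)+e]f'+hI(D+\delta_2)f'',\tag{25}$$
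$$\delta_{1,2}=O(|\lambda|+|z|+|w|),\qquad|e|\le C|z|\,(I|w|+|w|^2+h).$$
This formula is valid for either sign of $\lambda$. For $Y=I-\lambda/b$, it gives
$$\mathcal LY^{2p}\le Y^{2p-2}\big[-cIY^2-ch\lambda+C(hI+I^2|w|^2+|w|^4+h^2)\big].$$
The term $-ch\lambda$ comes from $h(D+\delta_1)Y$. The event $|w|^4>h^{7/4}$ has probability smaller than any power of $h$. Outside it, the last two terms are absorbed by $-ch\lambda$. Young's inequality then leaves
$$h\lambda\langle Y^{2p-2}\rangle\le C\langle I(h+|w|^2)^p\rangle+Ch^p/T\le C\lambda h^p .$$
Thus $Y=O_*(\sqrt h)$. Since $|m-\lambda/b|\lesssim s$ in this range, we have shown for all small $\lambda$ that
$$y,\ \tilde z,\ \tilde w=O_*(1).\tag{26}$$

### C. Distribution of the critical intensity

Let $\varrho(y)$ be the density (20) in the variable $y\ge y_0=-m/s$. It is log-concave, with mean zero and variance one. Any such density satisfies $\varrho(0)\ge1/8$ and $\varrho(y)\le Ce^{-c|y|}$, with universal constants [17]. Log-concavity therefore gives
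$$\frac{\varrho(y')}{\varrho(y)}\le\frac{\varrho(y'-y)}{\varrho(0)}\le Ce^{-c|y'-y|}$$
whenever $y$ lies between 0 and $y'$. Also, $(\ln\varrho)'=-\varrho(y_0)-\Phi y$ has bounded coefficients.

For a polynomial $P(y)$ with mean $\bar P$ under $\varrho$, define
$$\psi(y)=\frac1{\varrho(y)}\int_{y_0}^y(P-\bar P)\varrho\,dy'=-\frac1{\varrho(y)}\int_y^\infty(P-\bar P)\varrho\,dy' .$$
This solves Stein's equation $\psi'+(\ln\varrho)'\psi=P-\bar P$. Use the first integral for $y\le0$ and the second for $y\ge0$. It follows that $\psi$, and hence $\psi'$, is polynomially bounded, uniformly in $\theta$. Because $\psi(y_0)=0$, the same is true of
$$m\psi/I=\psi-y\psi/(y-y_0).$$

Now choose $f$ with $f'(I)=\psi/I$ and $f(m)=0$. Then $f=O_*(s/m)$, and Eq. (25) becomes
$$\frac{s}{hD}\mathcal Lf=\psi'+\frac{2sG}{hD}\psi+\frac1D\Big[\Big(\frac eh+\delta_1-\delta_2\Big)\frac{s\psi}I+\delta_2\psi'\Big].$$
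By Eq. (13), $2sG/hD=(\ln\varrho)'[1+O_*(\nu)]$. The $\delta_i$ are $O_*(\sqrt\nu)$. The term containing $e$ is $O_*(s\sqrt{m/h}+s/\sqrt m)$, which is $O_*(\sqrt\nu)$ by Eq. (22). The right side is therefore $P-\bar P+O_*(\sqrt\nu)$.

By Eq. (17), the average of the left side is $O(s^2/hmT)=O(1/\nu T)$. Using Eq. (18), we conclude that
$$\langle P(y)\rangle=\bar P+O(\sqrt\nu).\tag{27}$$

### D. Decoupling of the damped modes

Let $\mathcal L_s$ be the generator of $\tilde w$ in the linearized theory at $E_t$. Let $\langle\cdot\rangle_G$ denote its stationary Gaussian average. This is the anti-normally ordered linear result, and it is finite because the critical mode has been projected out.

On polynomials, $\mathcal L_s$ is triangular with respect to degree. Its eigenvalues at positive degree are sums of eigenvalues of $\mathbf M_s$, and so are nonzero. Every polynomial $P(\tilde w)$ therefore admits a polynomial $\tilde P$ with $\mathcal L_s\tilde P=P-\langle P\rangle_G$.

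Let $Z$ be a monomial in $y$, $\tilde z$ and $\tilde z^*$. Equations (12), (22), (25) and (26) give
$$\mathcal LZ=O_*(\nu),\qquad\sqrt h\,\nabla Z=O_*(\sqrt\nu),\qquad\mathcal L\tilde P=\mathcal L_s\tilde P+O_*(\sqrt\nu).$$
Insert $\mathcal L(Z\tilde P)=Z\mathcal L\tilde P+\tilde P\mathcal LZ+2h\,\mathbf d(\nabla Z,\nabla\tilde P)$ in Eq. (17). The result is
$$\langle ZP(\tilde w)\rangle=\langle Z\rangle\langle P\rangle_G+O(\sqrt\nu).\tag{28}$$

## VI. Intra-cavity correlations across threshold

Equations (14), (22) and (26) express the far-field intensities as
$$\begin{aligned}|A_j(k_c)|^2&={\rm const}+r_j^2sy+2{\rm Re}[v_j^*z^*w_j(k_c)]+O_*(\nu s),\\|A_j(-k_c)|^2&={\rm const}+r_j^2sy+2{\rm Re}[v_j^*z\,w_j(-k_c)]+O_*(\nu s),\\|A_j(0)|^2&={\rm const}+\kappa_jsy+2{\rm Re}[\mathcal A_j^*w_j(0)]+O_*(\sqrt{\nu h}).\end{aligned}\tag{29}$$
In the first two lines the constant is $m|\tilde v_j(m)|^2$, and the bilinear terms have size $\sqrt{hm}\asymp\sqrt\nu\,s$. The remainder is thus small even when the terms in $y$ cancel.

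### A. Photon statistics of the critical modes

Equations (19), (27) and (29) give, with relative errors $O(\sqrt\nu)$,
$$\langle\hat N_j(\pm k_c)\rangle=r_j^2\sqrt{\frac D{2bh}}\,[\theta+\mu(\theta)],\qquad{\rm Var}\,\hat N_j(\pm k_c)=r_j^4\frac{D}{2bh}\Phi(\theta).\tag{30}$$
The higher standardized moments likewise approach those of the density (20).

At threshold, the divergence of the linear theory is replaced by $\langle\hat N_1\rangle\simeq(Dn_{th}L/\pi b)^{1/2}$. This is $7.3\times10^4$ photons for the reference parameters. The second-order coherence $1+s^2/m^2$ goes from 2 below the critical region to 1 above it, and equals $\pi/2$ at threshold.

### B. Nonlinear correlations with the homogeneous fields

Let $S_{ij}/h$ be the linearized covariance of $\hat N_i(0)$ and $\hat N_j(0)$ at $E_t$. To compute it, write Eq. (6) at $k=0$ as a real matrix $\mathbf M_0$ acting on $({\rm Re}\beta_1,{\rm Im}\beta_1,{\rm Re}\beta_2,{\rm Im}\beta_2)$, and solve
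$$\mathbf M_0\mathbf V_0+\mathbf V_0\mathbf M_0^T=-2\,{\rm diag}(1,1,\gamma,\gamma).$$
Then $S_{ij}=\mathbf a_i^T\mathbf V_0\mathbf a_j$, with $\mathbf a_1=(g,0,0,0)$ and $\mathbf a_2=(0,0,{\rm Re}\mathcal A_2,{\rm Im}\mathcal A_2)$. In particular, $S_{ii}>0$.

By Eq. (28), the two fluctuating terms in the last line of Eq. (29) are uncorrelated to leading order. Define
$$\Sigma_{ij}(\theta)=S_{ij}+\kappa_i\kappa_j\frac D{2b}\Phi(\theta).$$
We obtain
$$\boxed{C^n_{ij}(0,\pm k_c)=\kappa_i\sqrt{\frac{D\,\Phi(\theta)}{2b\,\Sigma_{ii}(\theta)}}+O(\sqrt\nu),\qquad C^n_{12}(0,0)=\frac{\Sigma_{12}}{\sqrt{\Sigma_{11}\Sigma_{22}}}+O(\sqrt\nu).}\tag{31}$$

The first correlation vanishes in the linear theory. Here it stays of order one at threshold, however large $n_{th}$ is. The reason is that the pattern shifts the homogeneous intensity by $\kappa_iI$, and this shift fluctuates on the same scale $\sqrt h$ as the shot noise. Increasing $n_{th}$ only narrows the crossover, whose width is proportional to $(n_{th}L)^{-1/2}$.

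For the reference parameters, $S_{11}=5.499$, $S_{22}=1.940$, $S_{12}=-0.693$ and $\theta\simeq5.19\times10^5(E/E_t-1)$. The leading terms are
$$C^n_{1j}(0,k_c)=-\sqrt{\frac{\Phi}{\Phi+9.79}},\qquad C^n_{2j}(0,k_c)=-\sqrt{\frac{\Phi}{\Phi+4.79}},$$
with the following values.

| $E/E_t-1$ | $-10^{-4}$ | $-10^{-5}$ | $-10^{-6}$ | $0$ | $10^{-5}$ |
|---|---|---|---|---|---|
| $C^n_{1j}(0,k_c)$ | −0.01 | −0.06 | −0.16 | −0.19 | −0.30 |
| $C^n_{2j}(0,k_c)$ | −0.01 | −0.08 | −0.23 | −0.27 | −0.42 |
| $C^n_{12}(0,0)$ | −0.21 | −0.21 | −0.17 | −0.15 | −0.06 |

This accounts for three observations of Bache *et al.* [11]. Their anticorrelations were faint at $E/E_t=0.99999$ and clear at $0.999999$. They were nearly independent of which field was observed at $k_c$. Finally, the anticorrelation of the two homogeneous fields weakened just below threshold.

### C. Nonclassical photon number variances

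Consider $\hat N_q=\sum_{j,\pm}q_{j\pm}\hat N_j(\pm k_c)$, with real weights satisfying
$$\sum_j(q_{j+}+q_{j-})r_j^2=0.$$
The terms in $y$ then cancel in Eq. (29). By Eq. (28) and translation invariance, the variance of the bilinear part is, to leading order, $m$ times the Gaussian variance of
$$\ell=\sum_{j,\pm}2q_{j\pm}{\rm Re}[v_j^*w_j(\pm k_c)].$$
This linear form annihilates the critical mode, so it is an ordinary field quadrature. The last term of Eq. (19) converts its anti-normally ordered variance into the symmetrically ordered one.

To evaluate it, write
$$\hat a_j(\pm k_c)=\frac{v_j}{r_j}\,\frac{\hat a_j^c\mp i\hat a_j^s}{\sqrt2},\qquad\hat a_j^{c,s}=x_j^{c,s}+ip_j^{c,s}.$$
In either sector Eq. (6) becomes
$$\dot a_1=-\zeta_1a_1+F_ca_1^*-r\zeta_2^*a_2,\qquad\dot a_2=-\zeta_2(a_2-ra_1).$$
The critical direction is $(x_1,x_2)\propto(1,r)$. The variables $\mathbf X=(p_1,p_2,\xi)$, with $\xi=x_2-rx_1$, obey the closed stable system $\dot{\mathbf X}=-\mathbf B\mathbf X$. Vacuum noise adds variance $\gamma_j/2$ per unit time to each of $x_j$ and $p_j$. Hence $\mathbf V=4\,{\rm Cov}(\mathbf X)$ is determined by
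$$\mathbf B=\begin{pmatrix}2+\gamma r^2&\gamma r&rd_2\\-\gamma r&\gamma&-d_2\\-r[2d_1+d_2(1-r^2)]&d_2(1+r^2)&\gamma(1-r^2)\end{pmatrix},\qquad\mathbf B\mathbf V+\mathbf V\mathbf B^T=2\,{\rm diag}(1,\gamma,\gamma+r^2),\tag{32}$$
with $d_j=d_j(k_c)$.

The two sectors are independent in the linear theory. With $q_j^\pm=q_{j+}\pm q_{j-}$, we have $\ell=\sqrt{2h}\,(rq_2^+\xi^c+\sum_jr_jq_j^-p_j^s)$. Dividing by the shot noise gives
$$\boxed{\frac{{\rm Var}\,\hat N_q}{\sum q_{j\pm}^2\langle\hat N_j(\pm k_c)\rangle}=\frac{r^2(q_2^+)^2V_{33}+\sum_{i,j=1}^2r_ir_jq_i^-q_j^-V_{ij}}{2\sum_jr_j^2(q_{j+}^2+q_{j-}^2)}+O(\sqrt\nu).}\tag{33}$$
The leading term does not depend on $\theta$. Balanced differences are therefore unaffected by the crossover, although the statistics of each beam change completely.

For the twin beams $\hat N_j(k_c)-\hat N_j(-k_c)$, and for the mixed difference $r^2\hat N_1(k_c)-\hat N_2(-k_c)$, the leading terms are respectively
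$$\mathcal C_{jj}=V_{jj},\qquad\mathcal C_{12}=\frac{V_{33}+r^2V_{11}+2rV_{12}+V_{22}}{2(1+r^2)}.\tag{34}$$
Together with Eq. (30), this also gives the distance from perfect correlation:
$$1-C^n_{jj}(k_c,-k_c)=\frac{V_{jj}hm}{r_j^2s^2}\,[1+O(\sqrt\nu)].$$

For the reference parameters,
$$\mathbf V=\begin{pmatrix}0.606&-0.204&0.118\\-0.204&0.928&-0.007\\0.118&-0.007&1.434\end{pmatrix},\qquad\mathcal C_{11}=0.606,\quad\mathcal C_{22}=0.928,\quad\mathcal C_{12}=0.862 .\tag{35}$$
All three differences are sub-Poissonian throughout the critical region. By contrast, the unweighted FH–SH difference of Ref. [11] retains the term $(1-r^2)sy$, and its normalized variance is of order $1/\nu$. Its excess noise at $k_c$ hides a nonclassical correlation, which an electronic gain $r^2$ recovers.

### D. Entanglement

The Q variance of any single-mode amplitude is at least $h$. Variances add in product states, and second moments are linear under mixing. Every separable state of two modes therefore obeys
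$$\langle|\alpha A-\alpha'A'^*|^2\rangle\ge h(|\alpha|^2+|\alpha'|^2).$$
This is the criterion of Duan *et al.* [18], and it does not require a Gaussian state.

We apply it to
$$\Omega_{ij}=\tilde v_j^*(m)A_i(k_c)-\tilde v_i(m)A_j^*(-k_c).$$
On the center manifold, $\Omega_{ij}=O(|z||I-m|)$, which is $O_*(\sqrt{\nu h})$. Hence
$$\Omega_{ij}=v_j^*w_i(k_c)-v_iw_j^*(-k_c)+O_*(\sqrt{\nu h}).$$
Up to a constant phase, the real part of this linear form is $\sqrt{h/2}\,[(r_jx_i-r_ix_j)^c+(r_jp_i+r_ip_j)^s]$. Its imaginary part has the same variance. Using Eqs. (28) and (32), and adding the ordering term $h(r_i^2+r_j^2)/2$, we find
$$\frac{\langle|\Omega_{ij}|^2\rangle}{h\,[\,|\tilde v_i(m)|^2+|\tilde v_j(m)|^2]}=\frac{1+\mathcal C_{ij}}2+O(\sqrt\nu).\tag{36}$$
Whenever $\mathcal C_{ij}<1$, the modes $(i,k_c)$ and $(j,-k_c)$ are thus entangled for all sufficiently small $\nu$.

With the values (35) and reflection symmetry, each beam at $k_c$ is entangled with each beam at $-k_c$. Every bipartition of the four beams separates at least one such pair. The four-beam state is consequently inseparable across all seven bipartitions, below, at and above threshold.

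## VII. Output correlations across threshold

Let $\hat n_j(\pm k_c)$ count the photons that leave the cavity during a time $\tau$, starting from $\bar\rho$. We take $1\le\tau\le1/\nu$ and consider
$$\hat n=\sum_jq_j[\hat n_j(k_c)-\hat n_j(-k_c)].$$
Its mean vanishes by symmetry. Its rate is the operator
$$\hat J=4\sum_j\gamma_jq_j(x_j^cp_j^s-p_j^cx_j^s).$$

The linearized adjoint master equation preserves the space of antisymmetric bilinear forms in the cosine and sine quadratures. Its eigenvalues on this space are sums of two eigenvalues of Eq. (6) with distinct indices. These sums stay away from zero at threshold. There is therefore such a form $\hat U$, with bounded coefficients, whose linearized drift is $-\hat J$. The exact drift of $\hat X=\hat n+\hat U$ is then
$$\hat R=i[\hat H_3,\hat U],$$
where $\hat H_3$ is the cubic part of the Hamiltonian expanded around $\mathcal A$.

Each emission shifts $\hat n$ by $\pm q_j$. Including this shift in the jump operators of Eq. (2), the Lindblad product rule gives
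$$\partial_\tau\langle\hat X^2\rangle=\langle\hat X\hat R+\hat R\hat X\rangle+\langle\hat\Gamma\rangle,\qquad\hat\Gamma=\sum_{j,\pm}\hat M_{j\pm}^\dagger\hat M_{j\pm},\tag{37}$$
$$\hat M_{j\pm}=\sqrt{2\gamma_j}\,\big(\pm q_j\hat a_j(\pm k_c)+[\hat U,\hat a_j(\pm k_c)]\big).$$

Both $\hat U$ and $\hat R$ are invariant under translations and odd under reflections. No constant or linear form has this symmetry. The Q symbols of $h\hat U$ and $h\hat R$ are thus homogeneous in $\beta$, of degrees two and three. Every point of the center manifold is fixed by some reflection, so both symbols vanish there. They are consequently $O_*(\sqrt{mh})$ and $O_*(m\sqrt h)$.

If a Hermitian operator has Q symbol $f$, its square has symbol $\sum_\alpha(-h)^{|\alpha|}|\partial_A^\alpha f|^2/\alpha!$. With $\bar N=m/h$, this yields
$$\langle\hat U^2\rangle\le C\bar N,\qquad\langle\hat R^2\rangle\le C\nu\bar N,\qquad\langle\hat\Gamma^2\rangle\le C\bar N^2 .\tag{38}$$

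The operator $\hat\Gamma$ is quadratic and translation invariant. Up to $O(\sqrt\nu\bar N)$, its mean is found by setting $a_j^c=r_j\sqrt{2\bar N}$ and $a_j^s=0$. When the cosine sector takes this value, antisymmetry makes $U$ vanish along the critical sine direction. So $U=4\sqrt{2\bar N}\,\boldsymbol\eta\cdot\mathbf X^s$, and at $E_t$ the equation defining $\hat U$ reduces to
$$\mathbf B^T\boldsymbol\eta=(q_1,\ \gamma rq_2,\ 0)^T .$$
In the standing-wave basis, only the operators $\hat M_j^s=\sqrt{2\gamma_j}\,(iq_j\hat a_j^c+[\hat U,\hat a_j^s])$ contribute. They give $\langle\hat\Gamma\rangle=4\bar N[\Xi+O(\sqrt\nu)]$, with
$$\Xi=(q_1-2\eta_1)^2+\gamma(rq_2-2\eta_2)^2+4(\gamma+r^2)\eta_3^2 .$$

These estimates persist during the count. Equation (16) shows that the evolved cavity state obeys $\bar\rho(\tau)\le e^{\tau/T}\bar\rho$, and the difference of the two sides has trace $O(\tau/T)$. Thus Eq. (38) remains valid. By the Cauchy–Schwarz inequality, $\langle\hat\Gamma\rangle$ and the mean photon numbers change by $O(\bar N\sqrt{\tau/T})$.

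Equations (37) and (38) now imply $\partial_\tau\langle\hat X^2\rangle\le C\bar N+C(\nu\bar N\langle\hat X^2\rangle)^{1/2}$. Hence $\langle\hat X^2\rangle\le C\bar N\tau$ for $1\le\tau\le1/\nu$. Reinserting this bound gives $\langle\hat X^2\rangle=4\bar N\tau[\Xi+O(\sqrt{\nu\tau})]$. Removing $\hat U$ changes the second moment by $O(\bar N\sqrt\tau)$. The shot noise is $4\bar N\tau(q_1^2+\gamma r^2q_2^2)$ to leading order, so
$$\boxed{\frac{{\rm Var}\,\hat n}{\rm S.N.}=\frac{\Xi}{q_1^2+\gamma r^2q_2^2}+O\big(\tau^{-1/2}+\sqrt{\nu\tau}\big).}\tag{39}$$
The error is small for counting times between the cavity lifetime and the critical relaxation time.

For $q_1=q_2=1$ the solution is $\boldsymbol\eta=(1/2,r/2,0)$, and $\Xi=0$. The total difference is noiseless to leading order, as momentum conservation suggests [1]. Since $\Xi$ is a nonnegative quadratic form, it must then be proportional to $(q_1-q_2)^2$. The normalized output noises $\mathcal S_1$ and $\mathcal S_2$ of the FH and SH twin beams are therefore related by
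$$\mathcal S_1=\gamma r^2\,\mathcal S_2 .\tag{40}$$
The factor $\gamma r^2$ is the ratio of the SH and FH photon fluxes at $k_c$. The harmonic that carries more off-axis photons thus has the quieter twin beams.

For the reference parameters and $q=(1,0)$, one finds $\boldsymbol\eta=(0.4237,0.2475,0.0502)$. This gives $\mathcal S_1=0.154$, or 8.1 dB below shot noise, and $\mathcal S_2=0.874$. Both output pairs are sub-Poissonian, as Ref. [11] anticipated.

## VIII. Conclusion and discussion

We have derived the quantum correlations of SHG pattern formation from the nonlinear master equation, uniformly through a supercritical threshold. The fluctuations separate into one slow non-Gaussian amplitude and damped Gaussian modes. The slow amplitude fixes the photon statistics and produces the correlations (31) with the homogeneous fields. It cancels from balanced intensity differences, whose noise follows from the matrix (32). For the reference parameters, this proves that twin-beam correlations and entanglement survive at threshold. It also reveals a nonclassical FH–SH correlation at the critical wave number.

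The restriction $|A_2|<2$, needed for Langevin simulations in the Q representation, plays no role in the derivation. The results apply at any detunings and loss ratio for which the three conditions of Sec. III hold.

The analysis has three limitations. First, the length and the mode cutoff are fixed as $h\to0$. The leading coefficients do not depend on the cutoff, but the error constants may. An aperture growing with $n_{th}$ would eventually require a theory with many critical modes, like that of Ref. [4]. Second, the averaging time may be exponentially long but not infinite. Nothing is claimed about escape to distant attractors beyond that time. Third, we have not evaluated the error constants, so the numbers quoted for $n_{th}=10^8$ are leading-order values.
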